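\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Pee}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\toP}{\xrightarrow[n\to\infty]{\Pee}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title{Clustering in the hyperbolic model of complex networks:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the hyperbolic random graph of Krioukov et al., with $n$ vertices and fixed parameters $\alpha>\frac12$ and $\nu>0$. Fountoulakis, van der Hoorn, M\"uller and Schepers found the limits $\gamma$ and $\gamma(k)$ of its clustering coefficient and clustering function in closed form. They also proved that the clustering function is asymptotic to $\gamma(k_n)$ whenever $1\ll k_n\ll n^{1/(2\alpha+1)}$.

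Here we give a short proof of these results, for the same range of $\alpha$, $\nu$ and $k_n$, which uses no auxiliary random graph and no coupling. It rests on two observations. The clustering coefficient of a \emph{single} vertex of large degree is already concentrated, so triangles at different vertices never have to be compared. Moreover, the limiting probability that two neighbours of a vertex are adjacent is the distribution function of $|X_1+X_2|$, for two i.i.d.\ random variables with an elementary density. This yields the closed forms and the change of scaling at $\alpha=\frac34$.
\end{abstract}

\section{Introduction and main results}

This paper is about clustering in the random graph of Krioukov, Papadopoulos, Kitsak, Vahdat and Bogu\~n\'a~\cite{KPKVB}, known as the KPKVB model or the hyperbolic random graph. Its local clustering was determined by Fountoulakis, van der Hoorn, M\"uller and Schepers~\cite{FHMS}. Our purpose is to give a simpler proof of their main results.

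\subsection{KPKVB model}

Fix $\alpha>\frac12$ and $\nu>0$, and put $R=2\log(n/\nu)$. The vertices of $G_n=G(n;\alpha,\nu)$ are i.i.d.\ points $u_1,\dots,u_n$ of the hyperbolic plane. In polar coordinates $(r,\theta)$, the angle is uniform, and the radius is independent of it with density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$ on $[0,R]$. Two points are adjacent, written $u\sim u'$, if their distance is at most $R$, that is, if
\begin{equation}\label{eq:cos}
\cosh r\cosh r'-\sinh r\sinh r'\cos(\theta-\theta')\le\cosh R .
\end{equation}

\subsubsection*{Clustering}

For a vertex $v$ of degree at least two, $c(v)$ is the fraction of pairs of neighbours of $v$ that are adjacent; otherwise $c(v)=0$. Let $N(k)$ be the number of vertices of degree $k$. The \emph{clustering coefficient} and the \emph{clustering function} are
\[
c(G_n)=\frac1n\sum_v c(v),\qquad c(k;G_n)=\frac1{N(k)}\sum_{v:\,\deg(v)=k}c(v),
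\]
with $c(k;G_n)=0$ if $N(k)=0$.

Gugelmann, Panagiotou and Peter~\cite{GPP} established the power law of the degrees and showed that $c(G_n)$ stays away from zero. The exact limits were obtained in~\cite{FHMS}. Independently, Stegehuis, van der Hofstad and van Leeuwaarden~\cite{SHL} derived the order of magnitude of the clustering function from a variational principle, which they also used to study its fluctuations. Van der Hofstad, van der Hoorn and Maitra later deduced the convergence for fixed $k$ from a general local limit theorem~\cite{HHM1}, and found the scaling of the limit for a large class of infinite spatial graphs~\cite{HHM2}. Those two papers let $n\to\infty$ before $k\to\infty$.

When $k$ grows with $n$, the only proof of the exact asymptotics that we know is the one in~\cite{FHMS}. It passes through a Poissonized graph, a graph on a box and an infinite graph. It estimates the triangles gained or lost at each step, and it computes the second moment of the number of triangles at vertices of degree $k$. None of these steps is needed below.

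\subsubsection*{Notation}

Throughout,
\[
\beta=2\alpha-1,\qquad \xi=\frac{4\alpha\nu}{\pi\beta},\qquad L=e^{R/2}=\frac n\nu,\qquad \rho(\lambda,k)=\frac{\lambda^ke^{-\lambda}}{k!},
\]
with $\rho(\lambda,k)=0$ for $k<0$. Positive constants $C,c$ depend only on $\alpha,\nu$ and may change from line to line, and $n$ is always large. An estimate stated ``for $w=o(n)$'' holds along every such sequence, and hence uniformly on $[1,w_n]$ for each $w_n=o(n)$. Other ranges are read in the same way.

We write $B$ for the beta function, $B^-(x;a,b)=\int_0^xt^{a-1}(1-t)^{b-1}dt$ and $\Gamma^+(a,x)=\int_x^\infty t^{a-1}e^{-t}dt$. We need Tricomi's function and one Meijer $G$-function (see~\cite{Erd}):
\begin{align}
U(a,b,x)&=\frac1{\Gamma(a)}\int_0^\infty e^{-xt}t^{a-1}(1+t)^{b-a-1}dt,\notag\\
\mathcal G_k(x)&=G^{3,0}_{2,3}\left(x\,\middle|\begin{matrix}1,\ 3-2\alpha\\ 3-4\alpha,\ k+2-6\alpha,\ 0\end{matrix}\right)\notag\\
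&=\frac1{2\pi i}\int\frac{\Gamma(\sigma+3-4\alpha)\Gamma(\sigma+k+2-6\alpha)\Gamma(\sigma)}{\Gamma(\sigma+1)\Gamma(\sigma+3-2\alpha)}\,x^{-\sigma}d\sigma .\label{eq:G}
\end{align}
The last integral runs along a vertical line to the right of all poles. For $\alpha\ne1$ and $k\ge0$ put
\[
Q=\frac{\Gamma(2\alpha)^2}{8(\alpha-1)^2\,\Gamma(4\alpha-1)}
\]
and
\begin{align*}
M_k={}&-\Gamma^+(k-2\alpha,\xi)+8\alpha(\alpha-\tfrac12)\,\xi\,\Gamma^+(k-2\alpha-1,\xi)
-\frac{2\alpha(\alpha-\frac12)^2\xi^2}{\alpha-1}\,\Gamma^+(k-2\alpha-2,\xi)\\
&+8\alpha(\alpha-1)Q\,\xi^{4\alpha-2}\,\Gamma^+(k-6\alpha+2,\xi)\\
&+\Gamma(2\alpha+1)\left(\xi^{k-2\alpha}e^{-\xi}\,U(2\alpha+1,1+k-2\alpha,\xi)-\xi^{4\alpha-2}\,\mathcal G_k(\xi)\right).
\end{align*}

\subsection{Main results}

The four statements below are Theorems 1.1--1.3 and Proposition 1.4 of~\cite{FHMS}. In all of them $\alpha>\frac12$ and $\nu>0$ are fixed. Remark~\ref{rem:compare} matches our formulas with the ones printed there, and corrects two misprints.

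\subsubsection{The clustering coefficient}

\begin{theorem}\label{thm:cc}
We have $c(G_n)\toP\gamma$, where for $\alpha\ne1$
\begin{align*}
\gamma={}&\frac{2+4\alpha+13\alpha^2-34\alpha^3-12\alpha^4+24\alpha^5}{16(\alpha-1)^2\alpha(\alpha+1)(2\alpha+1)}
+\frac{\alpha Q}{3\alpha-1}\\
&+\frac{(2\alpha-1)B(2\alpha,2\alpha+1)}{4(\alpha-1)(3\alpha-1)}-\frac{\xi^{2\alpha}(M_0+M_1)}{4(\alpha-1)} .
\end{align*}
For $\alpha=1$, $\gamma$ is the limit of this expression as $\alpha\to1$.
\end{theorem}

\subsubsection{The clustering function}

\begin{theorem}\label{thm:fixed}
For every fixed $k\ge2$ we have $c(k;G_n)\toP\gamma(k)$, where for $\alpha\neq1$
\[
\gamma(k)=\frac{M_k}{8\alpha(\alpha-1)\,\Gamma^+(k-2\alpha,\xi)} .
\]
For $\alpha=1$, $\gamma(k)$ is the limit of this expression as $\alpha\to1$.
\end{theorem}

\begin{theorem}\label{thm:growing}
If the integers $k_n$ satisfy $1\ll k_n\ll n^{1/(2\alpha+1)}$, then
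\[
\frac{c(k_n;G_n)}{\gamma(k_n)}\toP1 .
\]
\end{theorem}

\subsubsection{Scaling of \texorpdfstring{$\gamma(k)$}{gamma(k)}}

\begin{proposition}\label{prop:scaling}
As $k\to\infty$,
\[
\gamma(k)\sim\begin{cases}
\dfrac{8\alpha\nu}{\pi(4\alpha-3)}\,k^{-1}&\text{if }\alpha>\frac34,\\[2ex]
\dfrac{6\nu}{\pi}\,k^{-1}\log k&\text{if }\alpha=\frac34,\\[2ex]
\left(Q-\dfrac{B(2\alpha,3-4\alpha)}{4(\alpha-1)}\right)\xi^{4\alpha-2}\,k^{2-4\alpha}&\text{if }\frac12<\alpha<\frac34,
\end{cases}
\]
and all three constants are positive.
\end{proposition}

\subsection{Additional observations}

\subsubsection{A single vertex of large degree}

Given the position and the degree of a vertex $v$, its neighbours are i.i.d. Thus $c(v)$ is a $U$-statistic of order two in the sense of Hoeffding~\cite{Hoe}. We show that when the degree is $k_n$, it is concentrated around $\gamma(k_n)$ (Proposition~\ref{prop:single}). Since $c(k_n;G_n)$ is an average of such terms, Theorem~\ref{thm:growing} follows from Markov's inequality once $N(k_n)$ is not much smaller than its mean. The dependence between different vertices therefore enters only through their degrees.

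\subsubsection{Relation to earlier arguments}

We use no result of the papers discussed above, but we do use several of their ideas. From~\cite{FHMS} come the description of the neighbours as an i.i.d.\ sample, the localization of the expected degree near $k$, its use as a variable of integration, the splitting of two degrees into three Poisson variables, and the choice of special functions. Estimates like Lemma~\ref{lem:angle}(ii) and Lemma~\ref{lem:mean}(i) go back to~\cite{KPKVB,GPP}. Estimates of triangle probabilities like~\eqref{eq:h} appear in~\cite{SHL,HHM2}.

The shortening comes from the reduction to a single vertex, from the representation~\eqref{eq:P}, and from the covariance bound in Section~\ref{sec:degrees}. The paper~\cite{FHMS} also describes $N(k_n)$ when $k_n$ is of order $n^{1/(2\alpha+1)}$ or larger. That supplementary result is not needed for the statements above, and we do not reprove it.

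\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects estimates on angles, expected degrees and Poisson probabilities. In Section~\ref{sec:typical} we compute $\gamma$ and $\gamma(k)$, prove Proposition~\ref{prop:scaling}, and relate the limiting quantities to a vertex of $G_n$. Theorems~\ref{thm:cc} and~\ref{thm:fixed} are proved in Section~\ref{sec:fixed}. Section~\ref{sec:degrees} deals with $N(k_n)$, and Section~\ref{sec:growing} completes the proof of Theorem~\ref{thm:growing}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weights and angles}

The \emph{weight} of a point at radius $r$ is $w=e^{(R-r)/2}\in[1,L]$. The weight of a vertex has density
\[
f_n(w)=f(w)\,\frac{1-(w/L)^{4\alpha}}{(1-L^{-2\alpha})^2}\,\ind{w\le L},\qquad\text{where } f(w)=2\alpha w^{-2\alpha-1},\quad w\ge1 .
\]
So $f_n\le2f$, and $f_n(w)\sim f(w)$ for $w=o(n)$. We fix $\delta\in(0,\min(1,\beta))$ and note that
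\[
\int_1^\infty wf(w)\,dw=\frac{2\alpha}\beta,\qquad \int_1^\infty w^{1+\delta}f(w)\,dw<\infty .
\]
By~\eqref{eq:cos}, two points of weights $w,w'$ are adjacent exactly when their angular distance is at most some threshold $\Theta=\Theta(w,w')\in[0,\pi]$.

\begin{lemma}\label{lem:angle}
Write $s=ww'/L$.
\begin{enumerate}
\item[(i)] $\Theta$ is non-decreasing in $w$. If $s\ge1$ then $\Theta=\pi$, and if $s<1$ then $\tan(\Theta/2)\le s/\sqrt{1-s^2}$. In all cases $\Theta\le\pi s$.
\item[(ii)] Uniformly as $s\to0$, we have $\tan(\Theta/2)\sim s$, and hence $\Theta\sim2s$.
\item[(iii)] For $1\ll w\ll n$ we have $\partial_w\Theta=(2+o(1))\tan(\Theta/2)/w$, uniformly over $w'$ with $s<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ball of radius $R$ around the second point is convex and contains the origin. Moving the first point towards the origin therefore preserves adjacency, which gives monotonicity.

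Put $t=r+r'-R$, so that $s=e^{-t/2}$. If $t\le0$ then $\Theta=\pi$ by the triangle inequality. If $t>0$, equality in~\eqref{eq:cos} gives
\begin{equation}\label{eq:half}
\sin^2\frac\Theta2=\frac{\cosh R-\cosh(r-r')}{2\sinh r\sinh r'},\qquad
\tan^2\frac\Theta2=\frac{\cosh R-\cosh(r-r')}{\cosh(R+t)-\cosh R}.
\end{equation}
In the last fraction the numerator is at most $\cosh R-1\le\sinh R$, and the denominator is at least $(e^t-1)\sinh R$. This is the bound on the tangent. It is equivalent to $\sin(\Theta/2)\le s$, so $\Theta\le\pi s$.

For (ii), note that $R-|r-r'|\ge\min(r,r')\ge t$. As $t\to\infty$, the numerator is thus asymptotic to $e^R/2$ and the denominator to $e^{R+t}/2$.

For (iii), the logarithmic derivative of the first identity in~\eqref{eq:half} gives
\[
-\partial_r\Theta=\tan\frac\Theta2\left(\coth r+\frac{\sinh(r-r')}{\cosh R-\cosh(r-r')}\right).
\]
As $r'>R-r$, we have $R-|r-r'|\ge\min(r,R-r)$, and this tends to infinity when $1\ll w\ll n$. So the bracket is $1+o(1)$. Finally, $\partial_w=-(2/w)\partial_r$.
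\end{proof}

\subsection{Expected degrees}

A random vertex is adjacent to a given point of weight $w$ with probability $\lambda(w)/n$, where
\[
\lambda(w)=\frac n\pi\int\Theta(w,w')f_n(w')\,dw' .
\]
Let $D_i$ be the degree of $u_i$, and let $\Lambda_i$ be the value of $\lambda$ at the weight of $u_i$. Given $u_i$, the degree $D_i$ has the $\mathrm{Bin}(n-1,\Lambda_i/n)$ distribution.

\begin{lemma}\label{lem:mean}\hfill
\begin{enumerate}
\item[(i)] $\lambda$ is non-decreasing, $\lambda(w)\le Cw$ for all $w$, and $\lambda(w)\sim\xi w$ for $w=o(n)$.
\item[(ii)] For $1\ll w\ll n$, the function $\lambda$ is absolutely continuous, with derivative $\xi+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\lambda(w)/w=\frac\nu\pi\int(\Theta/s)\,w'f_n(w')\,dw'$, and $\frac{2\nu}\pi\cdot\frac{2\alpha}\beta=\xi$. So (i) follows from Lemma~\ref{lem:angle}(i),(ii) and dominated convergence.

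In the range of (ii), $\Theta(\cdot,w')$ is continuous and non-decreasing, and it is smooth except where $s=1$. By Tonelli's theorem and Lemma~\ref{lem:angle}(iii), $\lambda$ is an indefinite integral of
\[
\frac n\pi\int\partial_w\Theta\,f_n(w')\,dw'=(1+o(1))\frac{2\nu}\pi\int_1^{L/w}\frac{\tan(\Theta/2)}s\,w'f_n(w')\,dw' .
\]
The part with $s\le\frac12$ tends to $\xi$, again by dominated convergence. The remainder is at most
\[
C\,(w/L)^\beta\int_{1/2}^1(1-s^2)^{-1/2}\,ds=o(1).\qedhere
\]
\end{proof}

\subsection{Poisson probabilities}

Put $\Kcal_k=[k-\sqrt k\log k,\ k+\sqrt k\log k]$.

\begin{lemma}\label{lem:poisson}\hfill
\begin{enumerate}
\item[(i)] Take $\ell\in\{n-1,n-2\}$ i.i.d.\ points and at most three disjoint sets, of probabilities $b_i/n$. If $b=\sum b_i$ and $j=\sum j_i$ are $o(\sqrt n)$, then the sets contain exactly $j_i$ points each with probability $(1+o(1))\prod_i\rho(b_i,j_i)$.
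\item[(ii)] $|\rho(\lambda,j)-\rho(\lambda,j-1)|\le1/\lambda$ for all $\lambda>0$ and $j\in\mathbb Z$.
\item[(iii)] As $k\to\infty$, $\int_{\Kcal_k}\rho(\lambda,k)\,d\lambda\to1$. Moreover, there is a sequence $\eps_k$, smaller than every power of $k$, such that for all $\lambda\notin\Kcal_k$ both $\rho(\lambda,k)$ and $\Pee(\mathrm{Bin}(n-1,\lambda/n)=k)$ are at most $\eps_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The multinomial probability equals the product times
\[
\frac{\ell(\ell-1)\cdots(\ell-j+1)}{n^j}\,(1-b/n)^{\ell-j}e^b=\exp\left(O\big((b+j+1)^2/n\big)\right).
\]
(ii) By Fourier inversion and $1-\cos t\ge2t^2/\pi^2$, the difference is at most
\[
\frac1{2\pi}\int_{-\pi}^\pi|t|\,e^{-2\lambda t^2/\pi^2}dt\le\frac\pi{4\lambda}.
\]
(iii) The function $\rho(\cdot,k)$ is a probability density with mean and variance $k+1$, so the first claim is Chebyshev's inequality. A binomial or Poisson variable $X$ with mean $\mu$ satisfies the Chernoff bound $\Pee(|X-\mu|\ge x)\le2e^{-x^2/(2\mu+2x)}$; see~\cite[Section 2.1]{JLR}. Take $x=|k-\mu|\ge\sqrt k\log k-1$ and use $\mu\le k+x$. This gives $\eps_k=2e^{-c\log^2k}$.
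\end{proof}

\section{Clustering of a typical point}\label{sec:typical}

Let $V_1,V_2$ be uniform on $[-1,1]$, and let $W_1,W_2$ satisfy $\Pee(W_i>x)=x^{-\beta}$ for $x\ge1$, all four being independent. For $0<z\le1$ define
\begin{equation}\label{eq:P}
P(z)=\Pee(|X_1+X_2|\le z),\qquad X_1=V_1/W_2,\quad X_2=-V_2/W_1 .
\end{equation}
The variables $X_1,X_2$ are i.i.d. To see where~\eqref{eq:P} comes from, measure angles in units of $2/L$. A random neighbour of a point of weight $w$ then has approximately weight $W_i$ and position $wW_iV_i$. Two of them are adjacent when $|wW_1V_1-wW_2V_2|\le W_1W_2$, which is the event $|X_1+X_2|\le1/w$. Lemma~\ref{lem:compare} will make this precise. Put
\[
p_k=\int_1^\infty\rho(\xi w,k)f(w)\,dw,\qquad I_k=\int_1^\infty P(1/w)\rho(\xi w,k)f(w)\,dw,\qquad J=\int_1^\infty P(1/w)f(w)\,dw .
\]
From now on we \emph{define} $\gamma=J-I_0-I_1$ and $\gamma(k)=I_k/p_k$. Section~\ref{ssec:closed} shows that these are the constants in Theorems~\ref{thm:cc} and~\ref{thm:fixed}.

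\subsection{Determining \texorpdfstring{$P(z)$}{P(z)}}

\begin{lemma}\label{lem:P}
If $\beta\ne1$, then
\begin{equation}\label{eq:Pclosed}
P(z)=\frac{(1-z)^{\beta+1}-1}{2(\beta^2-1)}+\frac{\beta z}{\beta-1}-\frac{\beta^2z^2}{4(\beta-1)^2}+Qz^{2\beta}-\frac{z^{2\beta}B^-(1-z;\beta+1,1-2\beta)}{2(\beta-1)} .
\end{equation}
For every $\beta>0$, as $z\to0$,
\begin{equation}\label{eq:Pasymp}
P(z)\sim\begin{cases}\frac{2\beta}{2\beta-1}\,z&\text{if }\beta>\frac12,\\[1ex] z\log(1/z)&\text{if }\beta=\frac12,\\[1ex] \kappa z^{2\beta}&\text{if }\beta<\frac12,\end{cases}
\end{equation}
where $\kappa=Q-B(\beta+1,1-2\beta)/(2(\beta-1))>0$.
\end{lemma}

\begin{proof}
The variables $1/W_i$ have distribution function $t^\beta$ on $[0,1]$. Their maximum $T$ has distribution function $t^{2\beta}$. The ratio of their minimum to their maximum is independent of $T$ and distributed as $1/W_1$. Hence $X_1+X_2$ has the law of $T(V+X)$, where $T,V,X$ are independent and $V,X$ are copies of $V_1,X_1$. With $H(s)=\Pee(|V+X|\le s)$, we get
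\begin{equation}\label{eq:PH}
P(z)=2\beta\int_0^1H(z/t)\,t^{2\beta-1}dt=2\beta z^{2\beta}\int_z^\infty H(s)\,s^{-2\beta-1}ds .
\end{equation}
Conditioning on $X$ gives $H(s)=s-\frac12\E(|X|+s-1)_+$ for $0\le s\le1$. In particular $H(s)\le\min(s,1)$ for all $s$, and $H(s)\sim s$ as $s\to0$.

For $\beta>\frac12$, \eqref{eq:Pasymp} follows by dominated convergence in the first integral of~\eqref{eq:PH}. For $\beta\le\frac12$ it follows from the second integral, with $\kappa=2\beta\int_0^\infty H(s)s^{-2\beta-1}ds>0$. The stated value of $\kappa$ can be read off from~\eqref{eq:Pclosed}, which we now prove.

Let $\beta\neq1$. The density of $X$ on $[-1,1]$ is
\[
g(x)=\int_{|x|}^1\frac{\beta t^{\beta-1}}{2t}\,dt=\frac{\beta(1-|x|^{\beta-1})}{2(\beta-1)} .
\]
Since $H(0)=0$, $H'(0)=1$ and $H''(s)=-g(1-s)$ on $(0,1)$,
\[
H(s)=\frac{(1-s)^{\beta+1}-1}{2(\beta^2-1)}+\frac{(2\beta-1)s}{2(\beta-1)}-\frac{\beta s^2}{4(\beta-1)},\qquad0\le s\le1 .
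\]
By~\eqref{eq:PH}, the operator $1-\frac z{2\beta}\frac d{dz}$ maps $P$ to $H$. It also maps the right side of~\eqref{eq:Pclosed} to $H$. Indeed, it annihilates $z^{2\beta}$. The first three terms yield $H(z)+z(1-z)^\beta/(4\beta(\beta-1))$, and the last term cancels the excess.

It remains to compare the two sides at $z=1$. Integrating $g(x_1)g(x_2)$ over the triangle $x_1,x_2\le1<x_1+x_2$ gives
\[
P(1)=1-2\,\Pee(X_1+X_2>1)=1-\frac{\beta^2}{2(\beta-1)^2}\left(\frac12-\frac2{\beta+1}+\frac1{\beta^2}-\frac{\Gamma(\beta)^2}{\Gamma(2\beta+1)}\right).
\]
The gamma functions contribute exactly $Q$. The other terms add up to $-\frac1{2(\beta^2-1)}+\frac\beta{\beta-1}-\frac{\beta^2}{4(\beta-1)^2}$, as required.
\end{proof}

The density of $X_1+X_2$ at zero is $\int g^2$. So the transition at $\alpha=\frac34$ is the point at which $g$ ceases to be square integrable.

\subsection{Computing \texorpdfstring{$\gamma$ and $\gamma(k)$}{gamma and gamma(k)}}\label{ssec:closed}

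Let $\alpha\ne1$. With $z=1/w$,
\[
J=2\alpha\int_0^1P(z)z^{2\alpha-1}dz,\qquad I_k=\frac{2\alpha\xi^k}{k!}\int_0^1P(z)\,z^{2\alpha-k-1}e^{-\xi/z}dz .
\]
We integrate~\eqref{eq:Pclosed} term by term. Write $\psi(z)=B^-(1-z;2\alpha,3-4\alpha)=\int_z^1(1-t)^{2\alpha-1}t^{2-4\alpha}dt$. By Fubini's theorem,
\begin{equation}\label{eq:mellin}
\int_0^1z^{\sigma-1}\psi(z)\,dz=\frac{B(2\alpha,\sigma+3-4\alpha)}\sigma\qquad\text{if }\operatorname{Re}\sigma>\max(0,4\alpha-3).
\end{equation}
Using this with $\sigma=6\alpha-2$, we obtain
\begin{align*}
J={}&-\frac1{8\alpha(\alpha-1)}+\frac{\alpha(2\alpha-1)}{(\alpha-1)(2\alpha+1)}-\frac{\alpha(2\alpha-1)^2}{16(\alpha-1)^2(\alpha+1)}\\
&+\frac{\alpha Q}{3\alpha-1}+\frac{B(2\alpha,2\alpha+1)}{4(\alpha-1)}\left(1-\frac\alpha{3\alpha-1}\right).
\end{align*}
The first line adds up to the rational function in Theorem~\ref{thm:cc}.

For $I_k$ we need three integrals:
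\begin{align*}
\int_0^1z^{a}\,z^{2\alpha-k-1}e^{-\xi/z}dz&=\xi^{a+2\alpha-k}\,\Gamma^+(k-2\alpha-a,\xi),\\
\int_0^1(1-z)^{2\alpha}\,z^{2\alpha-k-1}e^{-\xi/z}dz&=\Gamma(2\alpha+1)e^{-\xi}\,U(2\alpha+1,1+k-2\alpha,\xi),\\
\int_0^1z^{4\alpha-2}\psi(z)\,z^{2\alpha-k-1}e^{-\xi/z}dz&=\Gamma(2\alpha)\,\xi^{6\alpha-k-2}\,\mathcal G_k(\xi).
\end{align*}
The first two come from the substitutions $z=\xi/t$ and $z=1/(1+t)$. For the third, multiply the left side by $\xi^{k+2-6\alpha}\xi^{\sigma-1}$ and integrate over $\xi>0$. For large $\operatorname{Re}\sigma$, by~\eqref{eq:mellin}, the result is $\Gamma(\sigma+k+2-6\alpha)B(2\alpha,\sigma+3-4\alpha)/\sigma$. This is $\Gamma(2\alpha)$ times the ratio of gamma functions in~\eqref{eq:G}. The ratio decays exponentially on vertical lines, so Mellin inversion applies. Altogether,
\[
p_k=\frac{2\alpha\xi^{2\alpha}\,\Gamma^+(k-2\alpha,\xi)}{k!},\qquad I_k=\frac{\xi^{2\alpha}M_k}{4(\alpha-1)\,k!},
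\]
which gives the stated expressions for $\gamma$ and $\gamma(k)$.

For $\alpha=1$, realize each $W_i$ as the power $-1/\beta$ of a uniform variable on $(0,1)$. Then $X_1+X_2$ is continuous in $\alpha$ and has no atoms, so $P(z)$ is continuous in $\alpha$. By dominated convergence, so are $p_k$, $I_k$ and $J$. Hence the values at $\alpha=1$ are the limits of the expressions above.

\begin{remark}\label{rem:compare}
In~\cite{FHMS}, the place of $Q$ is taken by
\[
Q'=\frac{2^{-4\alpha-1}(3\alpha-1)}{\alpha(\alpha-1)^2}+\frac{(\alpha-\frac12)B^-(\frac12;2\alpha+1,2\alpha-2)}{2\alpha(\alpha-1)} .
\]
To see that $Q'=Q$, apply $aB^-(\frac12;a,b+1)-bB^-(\frac12;a+1,b)=2^{-a-b}$ with $(a,b)=(\beta,\beta)$ and $(\beta+1,\beta-1)$. Together with $B^-(\frac12;\beta,\beta+1)+B^-(\frac12;\beta+1,\beta)=\frac12B(\beta,\beta)$, this gives
\[
(\beta-1)B^-(\tfrac12;\beta+2,\beta-1)=\tfrac{\beta+1}4B(\beta,\beta)-\tfrac{3\beta+1}\beta\,2^{-2\beta-1},
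\]
and so $Q'=\beta B(\beta,\beta)/(4(\beta-1)^2)=Q$.

Our formulas then agree with those in the arXiv version of~\cite{FHMS}, apart from two misprints there. In the final expression for $\gamma$, the term $U(2\alpha+1,2-2\alpha,\xi)$ lacks a factor $\xi$, which is present in the preceding step of the derivation. In Proposition 1.4, $B(2\alpha,3\alpha-4)$ should read $B(2\alpha,3-4\alpha)$, as it does in the proof.
\end{remark}

\subsection{The proof of Proposition~\ref{prop:scaling}}

By Lemma~\ref{lem:poisson}(iii), restricting the integrals $p_k$ and $I_k$ to $\xi w\in\Kcal_k$ changes them by at most $\eps_k$. On that range $w\sim k/\xi$, so $f(w)\sim f(k/\xi)$, and $P(1/w)\sim P(\xi/k)$ by~\eqref{eq:Pasymp}. Both quantities are bounded below by powers of $k$. Since $\int_{\Kcal_k}\rho(\lambda,k)\,d\lambda\to1$, it follows that
\begin{equation}\label{eq:asymp}
p_k\sim2\alpha\xi^{2\alpha}k^{-2\alpha-1},\qquad\gamma(k)\sim P(\xi/k).
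\end{equation}
Inserting~\eqref{eq:Pasymp} gives the three cases of the proposition. \qed

\subsection{Random neighbours in \texorpdfstring{$G_n$}{Gn}}

Fix a point $u$ of weight $w$. Let $v_1,v_2,v_3$ be independent points with the law of a vertex conditioned to be adjacent to $u$, and put
\[
q_n(w)=\Pee(v_1\sim v_2),\qquad\tilde q_n(w)=\Pee(v_1\sim v_2,\ v_1\sim v_3),\qquad m(w)=\E\min(1,W_1/w).
\]
The next lemma is our only comparison between triangles in $G_n$ and in the limit. Its error is relative, so it remains useful when $P(1/w)$ is small.

\begin{lemma}\label{lem:compare}
For $1\le w=o(\sqrt n)$,
\[
q_n(w)\sim P(1/w),\qquad\tilde q_n(w)\le Cm(w)^2,\qquad m(w)^2\le4P(1/w).
\]
\end{lemma}

\begin{proof}
Let $A(a_1,a_2,a_3)$ be the area of $\{(t_1,t_2)\in\mathbb R^2:|t_1|\le a_1,\ |t_2|\le a_2,\ |t_1-t_2|\le a_3\}$. The function $A$ is increasing and homogeneous of degree two. It is also symmetric, as the substitution $t_2\mapsto t_1-t_2$ shows. If $a_3$ is the largest argument, the set lies between the rectangles with half-sides $a_1/2,a_2/2$ and $a_1,a_2$. So in general $A$ lies between $\min_{i<j}a_ia_j$ and $4\min_{i<j}a_ia_j$.

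Write $x_i=\min(1,W_i/w)$. Conditioning on $W_1,W_2$ in~\eqref{eq:P} gives $P(1/w)=\E h$, where
\begin{equation}\label{eq:h}
h=\frac{A(wW_1,wW_2,W_1W_2)}{4w^2W_1W_2},\qquad\tfrac14\min(x_1,x_2)\le h\le\min(x_1,x_2).
\end{equation}
Since $\min(x_1,x_2)\ge x_1x_2$, the third claim follows.

Next let $A_n(w_1,w_2)$ be the measure of the set of pairs of angles at which two points of weights $w_1,w_2$ form a triangle with $u$, and zero if a weight exceeds $L$. On the neighbourhood of $u$, the weight and angle of $v_i$ have density $nf_n(w_i)/(2\pi\lambda(w))$. Dividing by the density of $W_i$, we get $q_n(w)=\E h_n$, where
\[
h_n=A_n(W_1,W_2)\prod_{i=1,2}\frac{nf_n(W_i)}{2\pi\lambda(w)\,\beta W_i^{-\beta-1}} .
\]
By Lemma~\ref{lem:mean}(i), the $i$th factor of the product is at most $CL/(wW_i)$, and it is asymptotic to $L/(4wW_i)$ when $W_i=o(n)$. Keeping only two of the three adjacency conditions shows that $A_n$ is at most four times the product of any two of the thresholds $\Theta(w,W_1)$, $\Theta(w,W_2)$, $\Theta(W_1,W_2)$. Lemma~\ref{lem:angle}(i) now gives
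\begin{equation}\label{eq:hn}
h_n\le C\min(x_1,x_2).
\end{equation}

Fix $K>1$. If $W_1,W_2\le Kw$, then all three thresholds are $O(K^2w^2/n)=o(1)$. Angular distances are then ordinary differences, so $A_n$ equals $A$ evaluated at the thresholds. By Lemma~\ref{lem:angle}(ii), monotonicity and homogeneity, $A_n\sim4L^{-2}A(wW_1,wW_2,W_1W_2)$. Hence $h_n\sim h$ uniformly on this event. By~\eqref{eq:h} and~\eqref{eq:hn}, the complementary event contributes to $\E h$ and $\E h_n$ at most
\[
C\,\E\big[x_1\ind{W_2>Kw}\big]=CK^{-\beta}w^{-\beta}m(w)\le CK^{-\beta}m(w)^2\le4CK^{-\beta}P(1/w).
\]
Here we used $w^{-\beta}=\Pee(W_1>w)\le m(w)$. Letting $n\to\infty$ and then $K\to\infty$ proves the first claim.

Finally, given $v_1$ of weight $w_1$, the probability that $v_3\sim v_1$ is at most $\min(1,\lambda(w_1)/\lambda(w))\le C\min(1,w_1/w)$. So~\eqref{eq:hn} gives $\tilde q_n(w)\le C\,\E[x_1h_n]\le C\,\E[x_1x_2]=Cm(w)^2$.
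\end{proof}

\section{Proofs of Theorem~\ref{thm:cc} and Theorem~\ref{thm:fixed}}\label{sec:fixed}

Condition on $u_1$, of weight $w$, and on the set of indices of its neighbours. The neighbours are then i.i.d.\ with the law of $v_1$. In particular,
\begin{equation}\label{eq:condmean}
\E[c(u_1)\mid u_1,\ D_1=k]=q_n(w)\qquad\text{for all }k\ge2 .
\end{equation}
For fixed $w$, the conditional law of $D_1$ tends to the Poisson law with mean $\xi w$, by Lemma~\ref{lem:mean}(i). Also $q_n(w)\to P(1/w)$, by Lemma~\ref{lem:compare}. As $f_n\to f$ and $f_n\le2f$, dominated convergence gives, for fixed $k\ge2$,
\begin{equation}\label{eq:means}
\Pee(D_1=k)\to p_k,\qquad\E\big[c(u_1)\ind{D_1=k}\big]\to I_k,\qquad\E\,c(u_1)\to J-I_0-I_1 .
\end{equation}

For concentration we use the Efron--Stein inequality~\cite{ES,Ste}. It states that if $\Phi$ is a bounded function of independent variables, and $\Phi^{(i)}$ is its value after the $i$th variable is resampled, then $\Var\Phi\le\frac12\sum_i\E(\Phi-\Phi^{(i)})^2$.

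Let $\Phi=\sum_i\phi(D_i,c(u_i))$, where $\phi$ takes values in $[0,1]$. Resampling $u_1$ can change only its own term and the terms of its old and new neighbours. Since $\lambda(w)\le Cw$ and $w\le L$,
\[
\Var\Phi\le Cn\,(1+\E D_1^2)\le Cn\int w^2f_n(w)\,dw\le CnL^{1-\delta}\int_1^\infty w^{1+\delta}f(w)\,dw=o(n^2).
\]
By Chebyshev's inequality and~\eqref{eq:means},
\[
\frac{N(k)}n\toP p_k>0,\qquad\frac1n\sum_{v:\,\deg(v)=k}c(v)\toP I_k,\qquad c(G_n)\toP\gamma .
\]
The last limit is Theorem~\ref{thm:cc}. The ratio of the other two gives Theorem~\ref{thm:fixed}. \qed

\section{Degrees when \texorpdfstring{$k\to\infty$}{k tends to infinity}}\label{sec:degrees}

In the last two sections, $k=k_n$ satisfies $1\ll k\ll n^{1/(2\alpha+1)}$, and $\Kcal=\Kcal_k$. We have $np_k\to\infty$ by~\eqref{eq:asymp}, and $k^2\log^2k=o(n)$ because $2\alpha+1>2$. By Lemma~\ref{lem:mean}(i), $\lambda(w)\in\Kcal$ implies $w\sim k/\xi$.

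\begin{proposition}\label{prop:degrees}
We have $\Pee(D_1=k)\sim p_k$ and $N(k)/(np_k)\toP1$.
\end{proposition}

\begin{proof}
\emph{First moment.} By Lemma~\ref{lem:mean} and~\eqref{eq:asymp}, $\Lambda_1$ has density $(1+o(1))f(k/\xi)/\xi\sim p_k$ on $\Kcal$. Hence, by Lemma~\ref{lem:poisson}(i),(iii),
\begin{equation}\label{eq:first}
\Pee(D_1=k,\ \Lambda_1\in\Kcal)\sim\E\big[\rho(\Lambda_1,k)\ind{\Lambda_1\in\Kcal}\big]\sim p_k,\qquad\Pee(\Lambda_1\in\Kcal)=O(p_k\sqrt k\log k).
\end{equation}
Also $\Pee(D_1=k,\ \Lambda_1\notin\Kcal)\le\eps_k=o(p_k)$. This proves the first claim. Let $N'$ count the indices $i$ with $D_i=k$ and $\Lambda_i\in\Kcal$. Then $\E N'\sim np_k\to\infty$ and $\E[N(k)-N']=o(np_k)$. By Chebyshev's and Markov's inequalities, it suffices to prove that
\begin{equation}\label{eq:second}
\Pee(D_1=D_2=k,\ \Lambda_1,\Lambda_2\in\Kcal)\le(1+o(1))\,p_k^2 .
\end{equation}

\emph{Overlap of two neighbourhoods.} Condition on $u_1,u_2$, with weights $w_1,w_2$ such that $\Lambda_1,\Lambda_2\in\Kcal$. Let $b_1/n$, $b_2/n$ and $b_0/n$ be the probabilities that a further vertex is adjacent to $u_1$ only, to $u_2$ only, and to both. Thus $\Lambda_i=b_i+b_0$. Averaging over the two independent angles and using Lemma~\ref{lem:angle}(i),
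\begin{equation}\label{eq:overlap}
\begin{split}
\E[b_0\mid w_1,w_2]&=n\int\frac{\Theta(w_1,x)\,\Theta(w_2,x)}{\pi^2}f_n(x)\,dx\\
&\le n\int\min(1,Ckx/n)^{1+\delta}f_n(x)\,dx\le Ck\,(k/n)^\delta .
\end{split}
\end{equation}
A neighbour of $u_i$ of weight at most $2$ lies within angle $C_0k/n$ of $u_i$, for some constant $C_0$. Call the pair $u_1,u_2$ \emph{far} if their angular distance exceeds $2C_0k/n$. Given the weights, this fails with probability $O(k/n)$. A far pair has no common neighbour of weight at most $2$, so by Lemma~\ref{lem:angle}(ii),
\[
b_i\ge\frac n\pi\int_1^2\Theta(w_i,x)f_n(x)\,dx\ge ck,\qquad i=1,2 .
\]

\emph{Covariance.} Suppose the pair is far. Let $k'=k-\ind{u_1\sim u_2}$, let $Y$ be Poisson with mean $b_0$, and put $g_i(j)=\rho(b_i,k'-j)$. Summing over the number of common neighbours, Lemma~\ref{lem:poisson}(i) gives
\[
\Pee(D_1=D_2=k\mid u_1,u_2)=(1+o(1))\,\E[g_1(Y)g_2(Y)].
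\]
Here $\E g_i(Y)=\rho(\Lambda_i,k')\sim\rho(\Lambda_i,k)$, because $\Lambda_i\sim k$. By Lemma~\ref{lem:poisson}(ii), $g_i$ is Lipschitz with constant $1/b_i$, so $\Var g_i(Y)\le\Var(Y)/b_i^2\le Cb_0/k^2$. The Cauchy--Schwarz inequality therefore yields
\[
\Pee(D_1=D_2=k\mid u_1,u_2)\le(1+o(1))\,\rho(\Lambda_1,k)\rho(\Lambda_2,k)+Cb_0/k^2 .
\]
For a pair that is not far, we bound this probability by $1$. Averaging over the angles with~\eqref{eq:overlap}, and then over the weights with~\eqref{eq:first}, we see that the left side of~\eqref{eq:second} is at most
\[
(1+o(1))\,p_k^2+Cp_k^2\,k\log^2k\left(\frac{(k/n)^\delta}k+\frac kn\right)=(1+o(1))\,p_k^2 .\qedhere
\]
\end{proof}

\section{Clustering when \texorpdfstring{$k\to\infty$}{k tends to infinity}}\label{sec:growing}

\subsection{Concentration for a single vertex}

\begin{proposition}\label{prop:single}
Uniformly over the positions of $u_1$ with $\Lambda_1\in\Kcal$,
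\[
\E\big[(c(u_1)-\gamma(k))^2\ \big|\ u_1,\ D_1=k\big]=o(\gamma(k)^2).
\]
\end{proposition}

\begin{proof}
The weight $w$ of $u_1$ satisfies $w\sim k/\xi=o(\sqrt n)$. By~\eqref{eq:condmean}, Lemma~\ref{lem:compare}, \eqref{eq:Pasymp} and~\eqref{eq:asymp}, the conditional mean of $c(u_1)$ is
\[
q_n(w)\sim P(1/w)\sim\gamma(k).
\]
Under the conditioning, $c(u_1)$ is the average of the $\binom k2$ indicators $\ind{v_i\sim v_j}$ over an i.i.d.\ sample $v_1,\dots,v_k$. Indicators of disjoint pairs are independent, and each pair meets $2(k-2)$ others. So by Lemma~\ref{lem:compare} the conditional variance is at most
\[
\frac{q_n(w)+2(k-2)\tilde q_n(w)}{\binom k2}\le C\left(\frac{\gamma(k)}{k^2}+\frac{m(w)^2}k\right).
\]
The first term is $o(\gamma(k)^2)$, since $\gamma(k)\ge c/k$ by Proposition~\ref{prop:scaling}. For the second term there are two cases.

If $\alpha\le\frac34$, then $k\gamma(k)\to\infty$. As $m(w)^2\le4P(1/w)$, we get $m(w)^2/k=O(\gamma(k)/k)=o(\gamma(k)^2)$.

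If $\alpha>\frac34$, choose $a$ with $\frac12<a<\min(1,\beta)$. Then $m(w)\le w^{-a}\,\E W_1^a=O(k^{-a})$, so $m(w)^2/k=o(k^{-2})=o(\gamma(k)^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:growing}}

Let $\Delta=\sum_{v:\,\deg(v)=k}|c(v)-\gamma(k)|$. Each term is at most $1$. We apply Proposition~\ref{prop:single} and the Cauchy--Schwarz inequality when $\Lambda_1\in\Kcal$, and Lemma~\ref{lem:poisson}(iii) when $\Lambda_1\notin\Kcal$. This gives
\[
\E\Delta\le n\,\Pee(D_1=k)\cdot o(\gamma(k))+n\eps_k=o\big(np_k\gamma(k)\big),
\]
where we used Proposition~\ref{prop:degrees} and the fact that $p_k\gamma(k)$ is bounded below by a power of $k$.

By Proposition~\ref{prop:degrees}, $N(k)\ge np_k/2$ with probability tending to one. On this event,
\[
\left|\frac{c(k;G_n)}{\gamma(k)}-1\right|\le\frac\Delta{N(k)\gamma(k)}\le\frac{2\Delta}{np_k\gamma(k)} .
\]
The right side tends to zero in probability by Markov's inequality, which proves the theorem. \qed

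\end{document}
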